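# A short proof that sound negotiations are learnable, with quadratically many queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muscholl and Walukiewicz proved that a sound deterministic negotiation of size $s$ can be learned from executions with $s$ equivalence queries and $O(s(s^2+\log m))$ membership queries, where $m$ bounds the length of counterexamples. We give a short proof directly from the definitions. It also lowers the number of membership queries to $O(s(s+\log m))$.

## 1. The result

### Definitions

Fix a finite set $P$ of *processes* and an alphabet of *actions*. Each action $a$ has a nonempty domain $\mathrm{dom}(a)\subseteq P$ and *involves* the processes in it. For a word $w$, let $w|_p$ be the subsequence of letters involving $p$.

A *negotiation* $M$ [4], always deterministic here, consists of:

- finitely many *nodes* $n$, each with a nonempty domain $\mathrm{dom}(n)\subseteq P$;
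- an initial and a final node, both with domain $P$;
- for each node $n$, a set $\mathrm{out}(n)$ of actions with domain $\mathrm{dom}(n)$, which is empty for the final node;
- for each $a\in\mathrm{out}(n)$ and $p\in\mathrm{dom}(n)$, a *transition* to a node $\delta(n,a,p)$ whose domain contains $p$.

The *size* of $M$ is the number of nodes plus the number of transitions.

A *configuration* $C$ puts each process $p$ at a node $C(p)$ whose domain contains $p$. It *enables* $n$ if all processes of $\mathrm{dom}(n)$ are at $n$. Any $a\in\mathrm{out}(n)$ can then *fire* $n$, moving each $p\in\mathrm{dom}(n)$ to $\delta(n,a,p)$. We write $C\cdot a$ for the result and extend this notation to words.

In $C_{\rm init}$ all processes are at the initial node, and in $C_{\rm fin}$ they are all at the final node. A word $w$ is an *execution* if $M[w]:=C_{\rm init}\cdot w$ is defined. The language of $M$ is $L(M)=\{w: M[w]=C_{\rm fin}\}$. We call $M$ *sound* if every execution is a prefix of a word of $L(M)$. A *deadlock* is a configuration that enables no node. Note that $C_{\rm fin}$ is not a deadlock.

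A learner knows the actions and their domains, but not the sound *target* $N$. A *membership query* asks whether a word is in $L(N)$. An *equivalence query* submits a negotiation $H$, the *hypothesis*. The answer is "yes" if $L(H)=L(N)$, and otherwise a word in exactly one of the two languages. Let $m\ge1$ bound the length of these counterexamples.

> **Theorem.** There is a learner that, for every sound target $N$ of size $s$, outputs a sound negotiation of minimum size with language $L(N)$. It asks at most $s$ equivalence queries and $O(s(s+\log m))$ membership queries, and runs in time polynomial in $s$ and $m$. Every hypothesis it submits after the first is sound.

As in [8], the first hypothesis has no transitions and serves only to obtain one word of $L(N)$.

### Previous work

The best previous result I know is the main theorem of Muscholl and Walukiewicz [8]. In the same model, their Algorithm 2 uses $s$ equivalence queries and $O(s(s^2+\log m))$ membership queries. I know of no other proof.

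Their proof imports two structure theorems:

- the unique configuration theorem of Esparza, Muscholl and Walukiewicz [6], which has analogues for free-choice nets [1, 7];
- the characterization of soundness by three forbidden patterns, due to Esparza, Kuperberg, Muscholl and Walukiewicz [5].

It also uses a minimization theorem and a crossing lemma. It then repairs hypotheses by five separate arguments: one for negative counterexamples, one for positive counterexamples, and one for each pattern.

### What is new

1. **One rank argument replaces both structure theorems** (Section 3). Applied to the target, it proves the unique configuration theorem. Applied to a hypothesis, it gives a soundness test that returns a deadlocking execution when it fails.
2. **One refinement lemma replaces the five repair arguments** (Section 5). Neither minimization nor the crossing lemma is needed.
3. **The resulting learner is more efficient:** the $s^3$ term drops to $s^2$.

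I keep the data structure of [8]: access words, co-prime traces (called cones here), supports, and the two operations that update them. Comparing negotiations process by process is also an idea of [8], and Lemmas 1 and 2 are versions of observations made there. The general scheme is Angluin's [2], with the binary search of Rivest and Schapire [9]. Fixing one action per node is the "allocation" device of free-choice net theory [3]. No result from these papers is assumed below.

## 2. Two elementary lemmas

We use two immediate facts throughout.

- Swapping adjacent letters with disjoint domains does not change whether $C\cdot w$ is defined, its value, or the node each letter fires. Write $w\approx w'$ if such swaps turn $w$ into $w'$.
- The position of $p$ after an execution $w$ depends only on $w|_p$.

**Lemma 1.** Let $M$ be sound and let $v$ be a word. Suppose that for each process $p$ there is an execution $y_p$ with $y_p|_p=v|_p$. Then $v$ is an execution, and $M[v](p)=M[y_p](p)$ for all $p$.

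*Proof.* Let $v'a$ be a prefix of $v$ such that $v'$ is an execution. Comparison with $y_p$ shows that, after $v'$, each $p\in\mathrm{dom}(a)$ is at a node offering $a$. These nodes are non-final and have domain $\mathrm{dom}(a)$. If they were not all equal, no process of $\mathrm{dom}(a)$ could ever move again, contradicting soundness. So $v'a$ is an execution, and by induction so is $v$. The positions agree because the projections do. ∎

A *cone* is a word in which every letter except the first shares a process with an earlier letter. Let $\mathrm{head}(c)$ be the domain of the first letter of $c$. The empty word $\varepsilon$ is a cone, with $\mathrm{head}(\varepsilon)=P$.

**Cutting.** Given a word $az$, mark its first letter $a$. Then scan $z$ from left to right, marking each letter that shares a process with an earlier marked letter. Each unmarked letter commutes with all earlier marked letters. Moving the unmarked letters to the front therefore gives
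$$az\approx z'c,$$
where $c$ is a cone starting with $a$, and $z'$ involves no process of $\mathrm{dom}(a)$. To *cut* a word at a given letter, apply this to the suffix starting there.

**Lemma 2.** Let $M$ be any negotiation, let $c$ be a cone, and let $uc\in L(M)$. Then $M[u]$ enables exactly one node. This node has domain $\mathrm{head}(c)$, so it equals $M[u](p)$ for each $p\in\mathrm{head}(c)$. It is final if and only if $c=\varepsilon$.

*Proof.* The case $c=\varepsilon$ is clear. Otherwise the first letter of $c$ fires a non-final node with domain $\mathrm{head}(c)$. Suppose that $M[u]$ enables another node $n$. Its domain is disjoint from $\mathrm{head}(c)$, so $n$ is non-final and its processes must move during $c$. The first letter involving any of them fires $n$. That letter is not the first letter of $c$, yet it shares no process with an earlier one. This is impossible in a cone. ∎

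## 3. The rank argument

Let $M$ be a negotiation, **not necessarily sound**. Suppose that $W\subseteq L(M)$ and that every non-final node is fired in some word of $W$.

For each non-final node $n$, choose among all its firings in words of $W$ one that is closest to the end of its word. Let $\sigma(n)$ be the action used there. Let the *rank* of $n$ be the length of the suffix starting with that action. The final node has rank $0$.

Call the nodes $\delta(n,\sigma(n),p)$ the *$\sigma$-successors* of $n$. Each of them is final or is fired later in the same word, so it has smaller rank than $n$.

A *$\sigma$-run* from a configuration is a sequence of firings that uses $\sigma(n)$ whenever it fires $n$. Along a $\sigma$-run, each process visits nodes of strictly decreasing rank, so no node fires twice. Call a configuration *good* if some $\sigma$-run leads from it to $C_{\rm fin}$.

**Lemma 3.**

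(a) A $\sigma$-run from a good configuration ends in a good configuration. A maximal $\sigma$-run from $C$ ends in $C_{\rm fin}$ if $C$ is good, and in a deadlock otherwise.

(b) For each node $n$, at most one good configuration enables $n$ and no other node.

*Proof.* (a) Let $z$ be a $\sigma$-run from $C$ to $C_{\rm fin}$, and let $C$ enable a non-final node $n$. The first letter of $z$ involving a process of $\mathrm{dom}(n)$ fires $n$. It is therefore $\sigma(n)$, and it can be swapped to the front. So $C\cdot\sigma(n)$ is good, and the first claim follows by induction. For the second, note that a maximal $\sigma$-run ends in $C_{\rm fin}$ or in a deadlock, and deadlocks are not good.

(b) Let $C$ be such a configuration, and fix a $\sigma$-run from $C$ to $C_{\rm fin}$. Let $R$ be the set of nodes occupied by some process at some time in this run. Every non-final node of $R$ gets fired. So $R$ contains $n$ and is closed under $\sigma$-successors, and every node of $R$ is enabled at some time.

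A node of $R$ other than $n$ is not enabled at the start, so some process enters it during the run. It is thus a $\sigma$-successor of a node of $R$ of larger rank. By downward induction on rank, $R$ is exactly the set of nodes reachable from $n$ through $\sigma$-successors.

A process $p$ visits exactly those nodes of $R$ whose domain contains $p$, in order of strictly decreasing rank. So $C(p)$ is the one of largest rank. This description depends only on $n$ and $p$. ∎

The first consequence is the uniqueness statement of [6, Theorem 2(i)].

**Corollary 4.** In a sound negotiation $M$, at most one reachable configuration enables a given node and no other.

*Proof.* By soundness, each non-final node occupied in a reachable configuration is fired in some word of $L(M)$. It could be fired there with any of its actions, so all its successors are also occupied in reachable configurations. We may therefore delete the nodes that are never occupied and take $W=L(M)$. No deadlock is reachable, so every reachable configuration is good by Lemma 3(a). Now apply Lemma 3(b). ∎

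The second consequence is a soundness test.

**Corollary 5.** Let $M$ and $\sigma$ be as at the start of this section. For each non-final node $n$, let $u_n$ be an execution such that $M[u_n]$ enables $n$ and no other node, with $u_n=\varepsilon$ for the initial node. If $M[u_na]$ is good for all such $n$ and all $a\in\mathrm{out}(n)$, then $M$ is sound.

*Proof.* Taking $a=\sigma(n)$ shows that each $M[u_n]$ is good. In particular, $C_{\rm init}$ is good. It suffices to show that every firing preserves goodness.

Let $C$ be good, let $C$ enable $n$, and let $a\in\mathrm{out}(n)$. Let $z$ be maximal among the $\sigma$-runs from $C$ that do not fire $n$. Then $C\cdot z$ is good and enables only $n$, so $C\cdot z=M[u_n]$ by Lemma 3. Since $z$ involves no process of $\mathrm{dom}(n)$, it is also a $\sigma$-run from $C\cdot a$. It leads to the good configuration
$$C\cdot az=C\cdot za=M[u_na].$$
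Hence $C\cdot a$ is good. ∎

## 4. The learner's data

Fix the sound target $N$, of size $s$, and put $L=L(N)$.

Call $y$ an *access word* if $yc\in L$ for some cone $c$. By Lemma 2, $N[y]$ then enables a unique node, denoted $\langle y\rangle$. A word $t$ *separates* $y$ and $y'$ if exactly one of $yt$ and $y't$ is in $L$. Corollary 4 gives
$$\langle y\rangle=\langle y'\rangle\quad\Longrightarrow\quad\text{no word separates } y \text{ and } y'. \tag{1}$$

The learner stores the following data and never deletes any of it.

- A set $Q$ of words, called *states*. Each state $u$ comes with a cone $c_u$ such that $uc_u\in L$.
- A set $T$ of words, called *tests*. It contains every $c_u$, and any two states are separated by some test.
- For each state $u$, a set $\mathrm{out}(u)$ of actions offered by $\langle u\rangle$ in $N$.
- For each $a\in\mathrm{out}(u)$ and $p\in\mathrm{dom}(a)$, a word $x=x(u,a,p)$, called a *support*. It comes with a cone $c'$ such that
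$$x|_p=a,\qquad uxc'\in L,\qquad p\in\mathrm{head}(c'). \tag{2}$$

**Initialization.** Submit the negotiation with two nodes and no transitions. Its language is empty and $L$ is not, so the answer is a word $w_0\in L$. If $w_0=\varepsilon$, the initial node of $N$ is final, and we output the one-node negotiation.

Otherwise $\varepsilon\notin L$, and $w_0$ is a cone because its first letter involves every process. Set $Q=T=\{\varepsilon,w_0\}$, $c_\varepsilon=w_0$ and $c_{w_0}=\varepsilon$. Both states start with no actions.

**Closing.** As long as some word $u\,x(u,a,p)$ is separated from every state by the tests, make it a state, keeping its cone, and add that cone to $T$. By (1), the map $u\mapsto\langle u\rangle$ is injective on $Q$, so this terminates.

**The hypothesis.** After closing, define $H$ as follows. Its nodes are the states, with initial node $\varepsilon$ and final node $w_0$. State $u$ has the actions $\mathrm{out}(u)$ and the domain $\mathrm{head}(c_u)=\mathrm{dom}\langle u\rangle$. The successor $\delta_H(u,a,p)$ is the unique state $u'$ that no test separates from $ux$, where $x=x(u,a,p)$.

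This is a negotiation. Indeed, $c_{u'}\in T$ gives $uxc_{u'}\in L$. By Lemma 2, the domain of $u'$ is then $\mathrm{dom}\langle ux\rangle$, which contains $p$ by (2).

Since $u\mapsto\langle u\rangle$ is injective, $w_0$ is the only state with $c_u=\varepsilon$, and
$$\text{the size of } H \text{ is at most } s. \tag{3}$$

**Refinements.** Each of the following operations, followed by closing, preserves the conditions on the data and strictly increases the size of $H$.

- **Split.** Given a word separating some $u\,x(u,a,p)$ from $\delta_H(u,a,p)$, add it to $T$. Now $u\,x(u,a,p)$ is separated from every state, so closing creates a state.
- **Extend.** Given a state $u$ and a cone $c$ with $uc\in L$ whose first letter $a$ is not in $\mathrm{out}(u)$, add $a$ to $\mathrm{out}(u)$. For each $p\in\mathrm{dom}(a)$, cut $c$ at its second letter involving $p$. This gives $c\approx xc'$, where $c'$ is the cone of the cut. If there is no such letter, take $x=c$ and $c'=\varepsilon$. In both cases (2) holds, and we store $x$ and $c'$.

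## 5. One refinement lemma

**Lemma 6.** Let $w$ be either a word in exactly one of $L$ and $L(H)$, or an execution of $H$ ending in a deadlock. Let $v$ be the longest prefix of $w$ that is an execution of $H$. With $O(|P|+\log(|w|+1))$ membership queries, the learner can apply either Split, or Extend with a cone of length at most $|w|-|v|$.

*Proof.* Put $D=H[v]$. For a process $p$, let $\varepsilon=u_0,u_1,\dots,u_k=D(p)$ be the states it visits when $H$ executes $v$. Let $x_1,\dots,x_k$ be the supports of the transitions it takes, and put $y_p=x_1\cdots x_k$. By (2), $y_p|_p=v|_p$.

To *probe $p$ with $t$* is to ask, with two queries, whether $t$ separates $y_p$ from $D(p)$. Suppose it does. Then the first and last of the words
$$u_i\,x_{i+1}\cdots x_k\,t\qquad(0\le i\le k)$$
have different membership answers. Binary search finds consecutive indices $i-1$ and $i$ with different answers. So $x_{i+1}\cdots x_kt$ separates $u_{i-1}x_i$ from $u_i$, and the learner applies Split and stops.

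The learner makes at most $3|P|+1$ probes, in three steps. Assume that none of them finds a separation. We show that Extend applies.

*Step 1.* Probe each $p$ with $c_{D(p)}$. This gives $y_pc_{D(p)}\in L$. By Lemma 2, the node $\langle y_p\rangle=N[y_p](p)$ has the same domain as $D(p)$, and it is final if and only if $D(p)$ is. By Lemma 1, $v$ is an execution of $N$, and $C:=N[v]$ satisfies
$$C(p)=\langle y_p\rangle\quad\text{for all }p.$$
In particular, $v\in L$ if and only if $v\in L(H)$.

*Step 2.* For each $p$ such that $D(p)$ is not enabled in $D$, choose a process $q$ in the domain of $D(p)$ with $D(q)\ne D(p)$. Probe both $p$ and $q$ with a test separating $D(p)$ and $D(q)$. That test then separates $y_p$ and $y_q$, so $C(p)\ne C(q)$ by (1). Since $q$ is in the domain of $C(p)$, the node $C(p)$ is not enabled in $C$. Thus, for every $p$,
$$C(p)\text{ is enabled in }C\quad\Longrightarrow\quad D(p)\text{ is enabled in }D. \tag{4}$$
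As $N$ is sound, $C$ is not a deadlock. Hence neither is $D$.

*Step 3.* The conclusions of Steps 1 and 2 rule out $w=v$. So $w=vaz$, where $va$ is not an execution of $H$. The assumption on $w$ then forces $w\in L$.

Cut $az\approx z'c$ and pick $p\in\mathrm{dom}(a)$. We have $vz'c\in L$, and $z'$ does not involve $p$, so
$$\langle vz'\rangle=C(p)=\langle y_p\rangle .$$
By (1), $y_pc\in L$. Probing $p$ with $c$ now gives $D(p)\,c\in L$.

Since $va$ is an execution of $N$, the node $C(p)$ is enabled in $C$. By (4), $D(p)$ is enabled in $D$. But $va$ is not an execution of $H$, so $a\notin\mathrm{out}(D(p))$. Therefore Extend applies to $D(p)$ and $c$, and $|c|\le|w|-|v|$. ∎

## 6. The algorithm and the proof of the theorem

After initialization, the learner repeats the following round.

> Close the data and build $H$. Choose a word $w$ as follows.
>
> 1. If $uc_u\notin L(H)$ for some state $u$, take the oldest such $u$ and let $w=uc_u$.
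> 2. Otherwise, compute $\sigma$ for $H$ from $W=\{uc_u:u\in Q\}$. For each state $u$ and each $a\in\mathrm{out}(u)$, prolong the execution $ua$ of $H$ by one maximal $\sigma$-run. If one of these executions ends in a deadlock, let it be $w$.
> 3. Otherwise, submit $H$. If the answer is "yes", output $H$ and stop. If not, let $w$ be the counterexample.
>
> Apply Lemma 6 to $w$.

In each case $w$ satisfies the assumption of Lemma 6. Choosing $w$ in cases 1 and 2 needs no queries.

**Case 2 is well defined, and submitted hypotheses are sound.** Suppose that $uc_u\in L(H)$ for every state $u$. By Lemma 2 applied to $H$, each $H[u]$ enables exactly one node. We show, by induction on the order in which states were created, that this node is $u$.

This is clear for $\varepsilon$ and $w_0$. Any other state is $u'=ux$, where $u$ is an older state, $x=x(u,a,p)$ and $p\in\mathrm{head}(c_{u'})$. No test separates $u'$ from itself, so $\delta_H(u,a,p)=u'$. By induction $H[u](p)=u$. Since $x|_p=a$, we get $H[u'](p)=u'$, and by Lemma 2 this is the enabled node.

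Thus every non-final state $u$ is fired in $uc_u$, so $\sigma$ is defined. Also, each $ua$ in case 2 is an execution of $H$. If case 2 finds no deadlock, every $H[ua]$ is good by Lemma 3(a). Then $H$ is sound by Corollary 5.

**Termination and equivalence queries.** The size of $H$ starts at $2$ and grows with each refinement. By (3) there are at most $s-2$ refinements. So the learner stops, with $L(H)=L$, after at most $1+(s-2)+1=s$ equivalence queries. The bound (3) holds with any sound negotiation for $L$ in place of $N$, so the output has minimum size.

**Word lengths.** We show by induction that every cone passed to Extend has length at most $m$. Suppose this holds so far. Then each support and its cone have total length at most $m$. By Lemma 6, it suffices to check that $|w|-|v|\le m$.

- In case 1, either $w=w_0$, or $w=uxc'$ with $u$ an older state and $|xc'|\le m$. In the latter situation $uc_u\in L(H)$, because we chose the oldest failing state. So $u$ is a prefix of $v$.
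- In case 2, $v=w$.
- In case 3, $|w|\le m$.

This completes the induction. Each state is $w_0$ or a concatenation of fewer than $s$ supports, and each $\sigma$-run has fewer than $s$ letters. Hence every $w$ has length $O(sm)$.

**Membership queries.** Each test is the cone of a state or comes from a Split, and each Split creates a state. So $|T|\le2s$. Closing and building $H$ need only the answers for words $yt$, where $t\in T$ and $y$ is a state or a word $u\,x(u,a,p)$. By (3) there are at most $s$ such words $y$. If answers are stored, this costs at most $2s^2$ queries over the whole run.

The initial node of $N$ has at least $|P|$ transitions, so $|P|\le s$. Each of the fewer than $s$ applications of Lemma 6 therefore costs $O(s+\log(sm))$ queries. The total is $O(s(s+\log m))$.

**Time.** A test added by Split consists of $O(sm)$ supports followed by an earlier test or by a cone of length at most $m$. There are fewer than $s$ Splits, so all tests have length $O(s^2m^2)$. Each round performs polynomially many cuts, table lookups and simulations of $H$, all on words of polynomial length. This completes the proof of the theorem. ∎

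## References

[1] W. M. P. van der Aalst. Free-choice nets with home clusters are lucent. arXiv:2106.03554, 2021.

[2] D. Angluin. Learning regular sets from queries and counterexamples. *Information and Computation* 75(2), 1987.

[3] J. Desel and J. Esparza. *Free Choice Petri Nets*. Cambridge University Press, 1995.

[4] J. Esparza and J. Desel. On negotiation as concurrency primitive. CONCUR 2013. arXiv:1307.2145.

[5] J. Esparza, D. Kuperberg, A. Muscholl and I. Walukiewicz. Soundness in negotiations. *Logical Methods in Computer Science* 14(1:4), 2018. arXiv:1703.05137.

[6] J. Esparza, A. Muscholl and I. Walukiewicz. Static analysis of deterministic negotiations. LICS 2017. arXiv:1704.04190.

[7] B. Gaujal, S. Haar and J. Mairesse. Blocking a transition in a free choice net and what it tells about its throughput. *Journal of Computer and System Sciences* 66, 2003. arXiv:0707.4372.

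[8] A. Muscholl and I. Walukiewicz. Active learning for sound negotiations. LICS 2022. arXiv:2110.02783.

[9] R. L. Rivest and R. E. Schapire. Inference of finite automata using homing sequences. *Information and Computation* 103(2), 1993.
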